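\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wto}{\stackrel{\mathsf{w}}{\to}}
\newcommand{\tv}{\mathrm{tv}}

\title{Markov Chain Monte Carlo confidence intervals:\\ a short proof by Gaussian linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a reversible ergodic Markov chain, Atchad\'e (2016) proved that the fixed-b lag-window estimator yields an asymptotically valid confidence interval for $\pi(h)$ as soon as $0<\sigma_P^2(h)<\infty$. We give a short proof of this theorem. The Laplace transform of the estimator is the characteristic function of a single sum along the chain, with Gaussian weights. The theorem therefore reduces to a one-dimensional central limit theorem, which we derive from the martingale central limit theorem and an elementary covariance inequality. No invariance principle, maximal inequality or coupling is used. The only smoothness required of the window is a Lipschitz bound at the origin.

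\medskip
\noindent\emph{Keywords:} confidence interval; fixed-b asymptotics; Gaussian linearization; lag-window estimators; MCMC; reversible Markov chains
\end{abstract}

\section{Introduction}

An error bar for a Markov Chain Monte Carlo (MCMC) estimate needs a central limit theorem and a way to handle the unknown variance in it. For reversible chains, Atchad\'e \cite{atchade16} showed that the second requirement costs no additional assumption on the rate of convergence of the chain. The purpose of this note is to give a simpler proof of that result.

Let $\{X_n,n\geq0\}$ be a reversible ergodic Markov chain with invariant distribution $\pi$, and let $h\in L^2(\pi)$ have asymptotic variance $\sigma_P^2(h)\in(0,\infty)$. By the theorem of Kipnis and Varadhan \cite{kv86}, $n^{-1/2}\sum_{k=1}^n(h(X_k)-\pi(h))$ is asymptotically Gaussian. The fixed-b method (Kiefer, Vogelsang and Bunzel \cite{kvb00}, Kiefer and Vogelsang \cite{kv05}) Studentizes this sum with a lag-window estimator $\sigma_n^2$ whose bandwidth is the sample size. Theorem~2.2 of \cite{atchade16} states that the resulting ratio has a limit law that depends only on the window, also when the chain starts from a point. The geometrically ergodic case is due to Atchad\'e and Cattaneo \cite{ac14}.

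We know of two routes to this theorem, and both pass through weak convergence in an infinite-dimensional space. The proof in \cite{atchade16} expands the window in eigenfunctions and differentiates the expansion by Kadota's theorem. It then combines a refinement of the Kipnis--Varadhan martingale approximation with the martingale invariance principle, a tightness estimate in a sequence space, a bound on a discretization error, and a coupling. The other route is the usual one in fixed-b theory \cite{kv05}: sum by parts to write $\sigma_n^2$ as a functional of the partial sum process, apply the invariance principle of \cite{kv86}, and identify the law of the limiting Brownian functional. This is brief when the invariance principle is granted. That principle, however, rests on the functional martingale limit theorem and on a martingale approximation that is uniform in time, hence on a maximal inequality (see Gordin and Peligrad \cite{gp11}, Section~3.3).

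Our proof only takes weak limits of real random variables and of one pair of them. We observe that $\sigma_n^2$ is exactly the conditional variance, given the chain, of a sum
\[
L_n=\frac1{\sqrt n}\sum_{k=1}^nG(k/n)\bigl(h(X_k)-\hat\pi_n(h)\bigr),
\]
where $\hat\pi_n(h)$ is the sample mean and $G$ is an independent Gaussian process. Thus $\E\,\ee^{-t^2\sigma_n^2/2}=\E\,\ee^{\ii tL_n}$. Now condition on $G$ instead. Then $L_n$ is a weighted sum along the chain, and is asymptotically Gaussian with variance $\sigma_P^2(h)\int_0^1G^2$. Comparing the two conditionings gives $\sigma_n^2\wto\sigma_P^2(h)\int_0^1G^2$. Adding a constant to the weights brings in the numerator. We prove the required central limit theorem in full, without using any result of \cite{atchade16} or \cite{kv86}.

The ingredients are not new. Linearizing a quadratic form by a Gaussian integral is the Hubbard--Stratonovich transformation \cite{hubbard59}; Donati-Martin and Yor \cite{dmy91} use such an exchange of conditionings for quadratic Brownian functionals. That a lag-window estimator is the conditional variance of a multiplier sum is the basis of the dependent wild bootstrap of Shao \cite{shao10}. The martingale decomposition is Gordin's \cite{gordin69}, and approximating $h$ by solvable Poisson equations is the idea of \cite{kv86}. Central limit theorems for sums with slowly varying weights, close to our Lemma~\ref{lemCLT}, appear in Peligrad and Utev \cite{pu06} and, for reversible chains, in Peligrad \cite{peligrad12} and Longla \cite{longla13}. Fern\'andez and Rivera \cite{fr22} also reduce kernel statistics to linear ones, under an additional tightness condition. Our contribution is to combine these ideas so that the functional part of the argument is no longer needed.

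Section~\ref{secMC} states the theorem and Section~\ref{secproofs} proves it. Apart from the spectral theorem, the proof relies on three textbook results, which are stated in the Appendix.

\subsection{Notation}

Let $\pi$ be a probability measure on a measurable space $(\mathsf X,\mathcal B)$ with $\mathcal B$ countably generated. We write $\pi(f)=\int f\,\dd\pi$ and $\bar f=f-\pi(f)$. The norm and inner product of $L^2(\pi)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $L_0^2(\pi)=\{f\in L^2(\pi):\pi(f)=0\}$. Functions on $\mathsf X$ are measurable and real-valued. We set $\|\nu_1-\nu_2\|_\tv=\sup_{|f|\leq1}|\nu_1(f)-\nu_2(f)|$. Weak convergence is denoted by $\wto$. For a function $A$ on $[0,1]$, $\int A$ stands for $\int_0^1A(t)\,\dd t$.

\section{Fixed-b confidence intervals for reversible Markov chains}\label{secMC}

Let $P$ be a Markov kernel on $(\mathsf X,\mathcal B)$, reversible with respect to $\pi$. Our assumption on $P$ is that of \cite{atchade16}.

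\begin{itemize}
\item[A1] For $\pi$-almost every $x\in\mathsf X$,
\begin{equation}\label{ergo}
\|P^n(x,\cdot)-\pi\|_\tv\to0\qquad\text{as }n\to\infty.
\end{equation}
\end{itemize}

Except where it is declared stationary, the chain $\{X_n,n\geq0\}$ has kernel $P$ and starts from a fixed point $x$ satisfying (\ref{ergo}). The operator $P$ is a self-adjoint contraction of $L_0^2(\pi)$; let $\mathcal E$ be its spectral measure. For $h\in L^2(\pi)$, put
\[
\mu_h(\cdot)=\langle\bar h,\mathcal E(\cdot)\bar h\rangle,\qquad
\sigma_P^2(h)=\int_{[-1,1]}\frac{1+\lambda}{1-\lambda}\,\mu_h(\dd\lambda).
\]

\subsection{The limit theorem}

Let $\hat\pi_n(h)=n^{-1}\sum_{k=1}^nh(X_k)$ and $Y_k=h(X_k)-\hat\pi_n(h)$. The fixed-b estimator with even window $w$ is
\begin{equation}\label{est}
\sigma_n^2=\sum_{|\ell|<n}w\Bigl(\frac\ell n\Bigr)\frac1n\sum_{j=1}^{n-|\ell|}Y_jY_{j+|\ell|}
=\frac1n\sum_{j,k=1}^nw\Bigl(\frac{j-k}n\Bigr)Y_jY_k.
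\end{equation}
With $v(t)=\int_0^1w(t-u)\,\dd u$, define
\[
\phi(s,t)=w(s-t)-v(s)-v(t)+\int v,\qquad s,t\in[0,1].
\]
We call $\phi$ positive definite if every matrix $(\phi(t_j,t_k))_{j,k}$ is nonnegative definite.

\begin{itemize}
\item[A2] The function $w$ is even and integrable on $[-1,1]$, and $w(t)-w(0)=\mathrm O(|t|)$ as $t\to0$. The kernel $\phi$ is positive definite and does not vanish identically.
\end{itemize}

\begin{rem}
Assumption A2 of \cite{atchade16} has the same conditions on $\phi$, whose definition presupposes the integrability of $w$. It also asks that $w$ be supported on $[-1,1]$ and of class $\mathcal C^2$ on $(-1,1)$. It therefore implies ours.
\end{rem}

\begin{example}
For $w(t)=(1-t^2)_+$, $\phi$ is the covariance of $\sqrt2(t-\frac12)Z$ with $Z\sim\mathbf N(0,1)$. For the Bartlett window $w(t)=(1-|t|)_+$, it is the covariance of $\sqrt2(W(t)-\int W)$, with $W$ a standard Brownian motion. Both windows satisfy A2. The second, which is the one recommended in \cite{atchade16}, is not of class $\mathcal C^2$ at the origin.
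\end{example}

Under A2, $\phi$ is continuous (Lemma~\ref{lemG}), so it defines a nonzero, compact, positive operator on $L^2[0,1]$. Let $\{\alpha_j,j\in\mathsf I\}$, $\mathsf I\subseteq\{1,2,\ldots\}$, be its positive eigenvalues, listed with multiplicity. With $Z_0,Z_1,\ldots$ i.i.d.\ $\mathbf N(0,1)$, set
\[
\chi^2=\sum_{j\in\mathsf I}\alpha_jZ_j^2,\qquad\mathbf T_w=\frac{Z_0}{\sqrt{\chi^2}}.
\]
Since $\mathsf I$ is not empty, $\chi^2>0$ almost surely. The following statement contains Theorem~2.2 of \cite{atchade16}.

\begin{theo}\label{thm1}
Assume \textup{A1--A2}. Let $h\in L^2(\pi)$ satisfy $0<\sigma_P^2(h)<\infty$. Then, as $n\to\infty$,
\begin{equation}\label{joint}
\Biggl(\frac1{\sqrt n}\sum_{k=1}^n\bar h(X_k),\ \sigma_n^2\Biggr)\wto\bigl(\sigma_P(h)Z_0,\ \sigma_P^2(h)\chi^2\bigr).
\end{equation}
In particular,
\[
\sigma_n^2\wto\sigma_P^2(h)\sum_{j\in\mathsf I}\alpha_jZ_j^2
\qquad\text{and}\qquad
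\mathbf T_n=\frac1{\sigma_n\sqrt n}\sum_{k=1}^n\bigl(h(X_k)-\pi(h)\bigr)\wto\mathbf T_w.
\]
\end{theo}

\begin{proof}
See Section~\ref{secproofthm}.
\end{proof}

By (\ref{joint}), the event $\{\sigma_n=0\}$ has vanishing probability, so the value given to $\mathbf T_n$ there is immaterial. The law of $\mathbf T_w$ is continuous and symmetric. If $t_{1-\alpha/2}$ is its quantile of order $1-\alpha/2$, the interval $\hat\pi_n(h)\pm t_{1-\alpha/2}\,\sigma_n/\sqrt n$ thus covers $\pi(h)$ with probability tending to $1-\alpha$.

\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem \ref{thm1}}\label{secproofthm}

Subtracting a constant from $h$ does not change $\sigma_n^2$, so we take $\pi(h)=0$ from now on. We write $\sigma^2=\sigma_P^2(h)$ and $\mu=\mu_h$. Call a real process $\{A(t),0\leq t\leq1\}$ a \emph{weight} if it is independent of the chain, has continuous paths, and satisfies, for some $C<\infty$,
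\begin{equation}\label{weight}
\E A(t)^2\leq C,\qquad\E\bigl(A(s)-A(t)\bigr)^2\leq C|s-t|,\qquad s,t\in[0,1].
\end{equation}
For a weight $A$, set
\[
S_n(A)=\frac1{\sqrt n}\sum_{k=1}^nA(k/n)h(X_k).
\]
We use two lemmas, proved in Sections~\ref{secG} and~\ref{secCLT}.

\begin{lemma}\label{lemG}
Under \textup{A2}, $\phi$ is continuous and is the covariance of a centered Gaussian weight $G$. Moreover $\int G=0$ almost surely, and $\int G^2$ has the law of $\chi^2$.
\end{lemma}

\begin{lemma}\label{lemCLT}
Assume \textup{A1} and $\sigma^2<\infty$. For every weight $A$,
\[
\lim_{n\to\infty}\E\,\ee^{\ii S_n(A)}=\E\exp\Bigl(-\frac{\sigma^2}2\int A^2\Bigr).
\]
\end{lemma}

Put $\bar G_n=n^{-1}\sum_{k=1}^nG(k/n)$ and
\[
L_n=\frac1{\sqrt n}\sum_{k=1}^nG(k/n)Y_k=S_n(G)-\bar G_nS_n(1).
\]
Since $\sum_kY_k=0$, we may replace $w((j-k)/n)$ by $\phi(j/n,k/n)$ in the last expression of (\ref{est}). Hence $\sigma_n^2\geq0$, and given the chain, $L_n\sim\mathbf N(0,\sigma_n^2)$. It follows that for all $u,t\in\R$,
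\begin{align*}
\E\exp\Bigl(\ii uS_n(1)-\frac{t^2}2\sigma_n^2\Bigr)
&=\E\exp\bigl(\ii uS_n(1)+\ii tL_n\bigr)\\
&=\E\exp\bigl(\ii S_n(u+tG)-\ii t\bar G_nS_n(1)\bigr).
\end{align*}
Lemma~\ref{lemCLT} with constant weights gives $S_n(1)\wto\mathbf N(0,\sigma^2)$, while $\bar G_n\to\int G=0$ almost surely. So $\bar G_nS_n(1)\to0$ in probability, and this term can be dropped. Now apply Lemma~\ref{lemCLT} to the weight $u+tG$, for which $\int(u+tG)^2=u^2+t^2\int G^2$. We obtain
\begin{align*}
\lim_{n\to\infty}\E\exp\Bigl(\ii uS_n(1)-\frac{t^2}2\sigma_n^2\Bigr)
&=\ee^{-\sigma^2u^2/2}\,\E\exp\Bigl(-\frac{t^2}2\sigma^2\int G^2\Bigr)\\
&=\E\exp\Bigl(\ii u\sigma Z_0-\frac{t^2}2\sigma^2\chi^2\Bigr).
\end{align*}
By the continuity theorem (Theorem~\ref{thmFL}), this is (\ref{joint}). As $\sigma^2\chi^2>0$ almost surely, the remaining assertions follow by continuous mapping.\qed

\subsubsection{The Gaussian weight}\label{secG}

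\begin{proof}[Proof of Lemma~\ref{lemG}]
Since $\phi$ is symmetric and positive definite, there is a centered Gaussian process $G$ with covariance $\phi$, which we take independent of the chain. Its variance $w(0)-2v(t)+\int v$ is bounded, and
\[
\E\bigl(G(s)-G(t)\bigr)^2=2\bigl(w(0)-w(s-t)\bigr)=\mathrm O(|s-t|)\qquad\text{as }|s-t|\to0.
\]
These two facts give (\ref{weight}), and so $\phi$ is continuous. Gaussianity gives $\E(G(s)-G(t))^4\leq3C^2|s-t|^2$, so we may choose $G$ with continuous paths (Theorem~\ref{thmKol}). From the definition of $\phi$, $\E(\int G)^2=\iint\phi=0$.

Let $\{e_j\}$ be an orthonormal basis of $L^2[0,1]$ made of eigenfunctions of $\phi$. The variables $\int Ge_j$ are jointly Gaussian, centered and uncorrelated, and their variances are the eigenvalues. By Parseval's identity, $\int G^2=\sum_j(\int Ge_j)^2$ has the law of $\chi^2$.
\end{proof}

\subsubsection{Martingale approximation for weighted sums}\label{secCLT}

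For $f\in L_0^2(\pi)$, let $\Gamma_n(f)=\sum_{|\ell|\leq n}|\langle f,P^{|\ell|}f\rangle|$. Expanding the square and using $2|b_jb_k|\leq b_j^2+b_k^2$ shows that, for the stationary chain and real $b_0,\ldots,b_n$,
\begin{equation}\label{cov}
\E\Biggl(\sum_{k=0}^nb_kf(X_k)\Biggr)^2\leq\Gamma_n(f)\sum_{k=0}^nb_k^2.
\end{equation}
Assumption A1 gives $\|P^\ell f\|\to0$: for bounded $f$ by dominated convergence, and then on all of $L_0^2(\pi)$ by density, since $P$ is a contraction. Consequently
\begin{equation}\label{small}
\Gamma_n(f)=\mathrm o(n)\qquad\text{and}\qquad\mu(\{1\})\leq\lim_{\ell\to\infty}\|P^\ell h\|^2=0.
\end{equation}
A weighted law of large numbers follows. If the chain is stationary, $q\in L^1(\pi)$, and the numbers $b_{n,k}$ are bounded by $K$, then
\begin{equation}\label{lln}
\E\Biggl|\frac1n\sum_{k=1}^nb_{n,k}\bigl(q(X_{k-1})-\pi(q)\bigr)\Biggr|\to0.
\end{equation}
Indeed, for $q\in L^2(\pi)$ the second moment is at most $K^2\Gamma_n(\bar q)/n$. The general case follows by density, because replacing $q$ by $q'$ changes the left side by at most $2K\pi(|q-q'|)$.

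\begin{proof}[Proof of Lemma~\ref{lemCLT}]
\emph{The stationary chain.} Fix $c\in(0,1)$ and cut the spectrum at $c$:
\[
g=\int_{[-1,c]}\frac1{1-\lambda}\,\mathcal E(\dd\lambda)h,\qquad r=\mathcal E\bigl((c,1]\bigr)h.
\]
Then $g,r\in L_0^2(\pi)$ and $h=g-Pg+r$. We have
\begin{equation}\label{split}
\sigma_c^2:=\|g\|^2-\|Pg\|^2=\int_{[-1,c]}\frac{1+\lambda}{1-\lambda}\,\mu(\dd\lambda),\qquad
\Gamma_n(r)\leq\int_{(c,1]}\sum_{\ell\in\mathbb Z}\lambda^{|\ell|}\,\mu(\dd\lambda)=\sigma^2-\sigma_c^2.
\end{equation}
Let $D_k=g(X_k)-Pg(X_{k-1})$. Write $a_k=A(k/n)$ for $1\leq k\leq n$, and $a_0=a_{n+1}=0$. Summation by parts gives $S_n(A)=M_n+R_n+R_n'$, where
\[
M_n=\frac1{\sqrt n}\sum_{k=1}^na_kD_k,\qquad
R_n=\frac1{\sqrt n}\sum_{k=0}^n(a_{k+1}-a_k)Pg(X_k),\qquad
R_n'=\frac1{\sqrt n}\sum_{k=1}^na_kr(X_k).
\]
By (\ref{weight}), $\E\sum_{k=0}^n(a_{k+1}-a_k)^2\leq3C$ and $\E\sum_{k=1}^na_k^2\leq Cn$. Applying (\ref{cov}) conditionally on $A$, and then (\ref{small}) and (\ref{split}), we get
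\begin{equation}\label{rem}
\E R_n^2\leq\frac{3C\,\Gamma_n(Pg)}n\to0,\qquad\E(R_n')^2\leq C(\sigma^2-\sigma_c^2).
\end{equation}

To treat $M_n$, fix a path of $A$ and let $K=\sup|A|$. The $D_k$ are stationary, square integrable martingale differences for the filtration of the chain. Their conditional variances are $q(X_{k-1})$, where $q=P(g^2)-(Pg)^2$ and $\pi(q)=\sigma_c^2$. By (\ref{lln}) and the continuity of the path,
\[
\frac1n\sum_{k=1}^na_k^2\,q(X_{k-1})\to\sigma_c^2\int A^2\qquad\text{in probability}.
\]
The Lindeberg sum at level $\delta>0$ is at most $K^2\E[D_1^2\mathbf 1_{\{K|D_1|>\delta\sqrt n\}}]$, which tends to $0$. So, for this path, $M_n\wto\mathbf N(0,\sigma_c^2\int A^2)$ by Theorem~\ref{thmMCLT}. Integrating over the path by bounded convergence, and using (\ref{rem}) with $|\ee^{\ii y}-\ee^{\ii z}|\leq|y-z|$, we find
\[
\limsup_{n\to\infty}\Bigl|\E\,\ee^{\ii S_n(A)}-\E\exp\Bigl(-\frac{\sigma_c^2}2\int A^2\Bigr)\Bigr|\leq\sqrt{C(\sigma^2-\sigma_c^2)}.
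\]
Let $c\uparrow1$. Then $\sigma_c^2\uparrow\sigma^2<\infty$ because $\mu(\{1\})=0$, and the stationary case is proved.

\emph{The chain started at $x$.} Write $\E_x$ and $\E_\pi$ for the two initial distributions. For fixed $m$, let $S_{n,m}$ be the sum $S_n(A)$ with the terms $k<m$ removed. Under either initial distribution, $S_n(A)-S_{n,m}\to0$ almost surely as $n\to\infty$. Since $S_{n,m}$ depends only on $A$ and $(X_m,X_{m+1},\ldots)$, the Markov property at time $m$ gives
\[
\limsup_{n\to\infty}\bigl|\E_x\ee^{\ii S_n(A)}-\E_\pi\ee^{\ii S_n(A)}\bigr|
=\limsup_{n\to\infty}\bigl|\E_x\ee^{\ii S_{n,m}}-\E_\pi\ee^{\ii S_{n,m}}\bigr|
\leq\|P^m(x,\cdot)-\pi\|_\tv.
\]
Letting $m\to\infty$ and using (\ref{ergo}) completes the proof.
\end{proof}

\appendix
\section*{Appendix: Three classical theorems}
\setcounter{theo}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}

\begin{theo}[Kolmogorov's criterion; \cite{kallenberg02}, Chapter 3]\label{thmKol}
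A real process on $[0,1]$ with $\E(G(s)-G(t))^4\leq C'|s-t|^2$ for all $s,t$ has a version with continuous paths.
\end{theo}

\begin{theo}[Martingale central limit theorem; \cite{hh80}, Corollary 3.1]\label{thmMCLT}
For each $n$, let $\xi_{n,1},\ldots,\xi_{n,n}$ be square integrable martingale differences for a filtration $\{\mathcal F_k\}$. Suppose that $\sum_k\E(\xi_{n,k}^2\mid\mathcal F_{k-1})$ converges in probability to a constant $\tau^2\geq0$, and that $\sum_k\E[\xi_{n,k}^2\mathbf 1_{\{|\xi_{n,k}|>\delta\}}]\to0$ for every $\delta>0$. Then $\sum_k\xi_{n,k}\wto\mathbf N(0,\tau^2)$.
\end{theo}

\begin{theo}[Continuity theorem]\label{thmFL}
Let $(U_n,V_n)$ and $(U,V)$ take values in $\R\times[0,\infty)$. If $\E\,\ee^{\ii uU_n-sV_n}\to\E\,\ee^{\ii uU-sV}$ for all $u\in\R$ and $s\geq0$, then $(U_n,V_n)\wto(U,V)$.
\end{theo}

The last statement combines the continuity and uniqueness theorems for characteristic functions and Laplace transforms (\cite{kallenberg02}, Chapter 5). Taking $s=0$, and then $u=0$, shows that each coordinate converges, so the pairs are tight. Every limit point has the same transform as $(U,V)$. This transform determines $\E[\mathbf 1_B(U)\ee^{-sV}]$ for all Borel sets $B$ and all $s\geq0$, and hence the joint law.

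\end{document}
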